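\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\def\P{{\bf P}}
\newcommand{\R}{{\bar R}}
\newcommand{\V}{\tilde{V}}
\newcommand{\X}{{\cal X}}

\begin{document}

\title{A short proof of the convergence of Viterbi risks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kuljus and Lember proved that three risks of the Viterbi
alignment of a hidden Markov model converge to constants, almost surely
and in $L_1$. We give a short, self-contained proof of their three
theorems, with the same assumptions and the same limits. It uses neither
regenerative processes nor exponential forgetting, and it includes the
construction of the infinite Viterbi alignment. The logarithmic
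pointwise risk, which is the hardest of the three, is controlled by
counting paths in a window.
\end{abstract}

\noindent{\bf Keywords:} hidden Markov model, Viterbi alignment,
asymptotic risk, ergodic theorem.

\section{Introduction}

This paper gives a new proof that the quality of Viterbi segmentation
stabilizes as the number of observations grows. We first fix the model
and the risks, and then compare the argument with the known one.

\subsection{Notation}

Let $Y=\{Y_t\}_{t\in\mathbb Z}$ be a stationary Markov chain on a finite
ordered set $S$, $|S|\ge2$. Its transition matrix $P=(p_{ij})$ is
irreducible and aperiodic, its stationary law is $\pi$, and
$\pi_*:=\min_s\pi_s$. Given $Y$, the observations $X_t\in\X$ are
independent and $X_t$ has law $P_{Y_t}$. Each $P_s$ has a density $f_s$
with respect to a common measure $\mu$. The pair $(Y,X)$ is a {\it hidden
Markov model} (HMM). It is stationary and mixing, hence ergodic, under the
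shift $\theta$. A {\it stationary coding} of $X$ is a process
$\{\varphi(\theta^tX)\}_{t\in\mathbb Z}$ with $\varphi$ measurable.

We write $x_a^b=(x_a,\ldots,x_b)$ and $x^n=x_1^n$, and $p(x^n)$ is the
density of $X^n$. Time intervals consist of integers. Throughout we
discard the null set on which $p_{Y_{t-1}Y_t}f_{Y_t}(X_t)=0$ for some $t$.

\subsection{Segmentation and risks}

A {\it Viterbi alignment} $\V^n=v^n(X^n)$ maximizes over $y\in S^n$ the
posterior probability
\begin{equation}\label{post}
p(y|X^n)=\frac{\pi_{y_1}f_{y_1}(X_1)}{p(X^n)}
\prod_{t=2}^np_{y_{t-1}y_t}f_{y_t}(X_t).
\end{equation}
Denote the {\it smoothing probabilities} by
\[
\rho_t^n(s):=\P(Y_t=s|X^n),\qquad
\rho_t(s):=\P(Y_t=s|X_{-\infty}^{\infty}).
\]
For a loss $l:S\times S\to[0,\infty)$, the empirical risk and the
pointwise risk of the alignment are
\[
R_1(Y^n,X^n):=\frac1n\sum_{t=1}^nl(Y_t,\V_t^n),\qquad
R_1(v,X^n):=\frac1n\sum_{t=1}^n\sum_{s\in S}l(s,\V_t^n)\rho_t^n(s).
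\]
The two logarithmic risks are
\[
\R_1(v,X^n):=-\frac1n\sum_{t=1}^n\ln\rho_t^n(\V_t^n),\qquad
\R_\infty(X^n):=-\frac1n\ln p(\V^n|X^n).
\]

\subsection{Organization of the paper and main results}

Theorems \ref{main1}, \ref{main2} and \ref{main3} state that these
quantities converge almost surely and in $L_1$, and identify the limits.
They are the main results of Kuljus and Lember \cite{KL}, and they carry
the same numbers in the arXiv version of that paper, to which we refer.
For the empirical risk see also \cite{Caliebe,GKR}.

The proof in \cite{KL} starts from the infinite Viterbi alignment, which
was introduced in \cite{CR} and constructed under the present assumptions
by Lember and Koloydenko \cite{LK}. It then uses the regenerativity of
this alignment \cite{AVT}, a coupling with its stationary version, the
exponential forgetting of smoothing probabilities \cite{Lember}, and a
lower bound on $\rho_t^n(\V_t^n)$ obtained from the forward and backward
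variables. Lember and Sova later extended the construction, the
regenerativity and the forgetting to pairwise Markov models
\cite{LS1,LS2,LS3}. We use none of these results. Our only outside tools
are the ergodic theorems of Birkhoff and Kingman and L\'evy's martingale
convergence theorem.

Subsection \ref{sec:vit} constructs the stationary alignment directly. It
rests on one lemma, proved in the Appendix. The block of observations used
there is essentially the barrier of \cite{LK}, and the strong form of its
conclusion and the use of lexicographic tie-breaking are due to
\cite{LS1}. What we add is a normalization of the likelihood that reduces
the verification, which has seventeen parts in \cite{LK}, to two
comparisons of paths. Subsection \ref{sec:smooth} shows that the smoothing
probabilities of every HMM forget on average, which is all that the risks
require. The convergence of the $R_1$-risk in Section \ref{sec:r1} is then
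immediate.

Section \ref{sec:logr1} treats the $\R_1$-risk and contains the main new
step. The most probable of $N$ outcomes has probability at least $1/N$. As
noted in \cite[(1.2)]{KL2}, this gives $\rho_t^n(\V_t^n)\ge|S|^{-n}$, which
is too weak. We apply the same observation after conditioning on the
hidden states outside a window around $t$. This replaces $n$ by the length
of the window, which has finite mean. Section \ref{sec:loglike} treats the
$\R_\infty$-risk by comparing $\V^n$ with the stationary alignment and
with the true path.

\section{Preliminary results}

\subsection{Infinite Viterbi alignment}\label{sec:vit}

Put $p_j^*:=\max_ip_{ij}$. For $C\subset S$ let
$G_C:=\{x:f_s(x)>0\text{ for all }s\in C\}$. A nonempty set $C$ is a {\it
cluster} if $P_j(G_C)>0$ for $j\in C$ and $P_j(G_C)=0$ for $j\notin C$.
The assumptions of \cite{KL} are the following.
\begin{description}
\item[A1] For some cluster $C$ and some $r\ge1$, all entries of the $r$th
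power of $(p_{ij})_{i,j\in C}$ are positive.
\item[A2] $P_j\big(\{x:p_j^*f_j(x)>\max_{s\ne j}p_s^*f_s(x)\}\big)>0$ for
every $j\in S$.
\end{description}
They are in force from now on, unless we say otherwise.

Let $h(x):=\max_sp_s^*f_s(x)$, and for $h(x)>0$ define
\begin{equation}\label{cost}
c(x;i,j):=-\ln\frac{p_{ij}f_j(x)}{h(x)}\in[0,\infty].
\end{equation}
The {\it cost} of a path $y_a^b$ is $\sum_{t=a+1}^bc(X_t;y_{t-1},y_t)$. A
path is {\it optimal} if its cost is finite and no path on $[a,b]$ with
the same two end states costs less. Subpaths of optimal paths are optimal.
By (\ref{post}), every Viterbi alignment is optimal. Every finite interval
carries an optimal path, because $Y$ has finite cost on it.

\begin{lemma}\label{node}
There is an integer $m\ge1$ such that, with positive probability, all
optimal paths on $[-m,m]$ are in the same state at time $0$.
\end{lemma}

The proof is in the Appendix, and it is the only place where {\bf A1} and
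{\bf A2} are used. Fix such an $m$. Call $t$ a {\it node} if all optimal
paths on $[t-m,t+m]$ are in the same state at time $t$. This event depends
only on $X_{t-m}^{t+m}$.

As in \cite{KL}, ties between Viterbi alignments have to be broken
coherently. We call the choice of the $v^n$ {\it consistent} if there is
an $S$-valued stationary coding $V$ of $X$ such that
\begin{equation}\label{cons}
D_n:=\#\{1\le t\le n:\V_t^n\ne V_t\}=o(n)\quad\text{a.s.}
\end{equation}
This covers all choices called consistent in \cite{KL}. Indeed, by their
defining properties RD1, RD2 and RD4, those agree with a stationary coding
between the first and the last point of a positive recurrent renewal
process in $[1,n-m]$. The next proposition shows directly that the usual
rules are consistent.

\begin{proposition}\label{lex}
Let $\V^n$ be the first Viterbi alignment in the lexicographic order, read
either from the left or from the right. This choice is consistent.
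\end{proposition}

\begin{proof}
By Lemma \ref{node} and Birkhoff's theorem, the nodes almost surely have a
positive limiting frequency in both time directions. In particular, the
last node in $[m+1,n-m]$ is $n-o(n)$. At a node $u$, let $V_u$ be the
common state of the optimal paths on $[u-m,u+m]$. For consecutive nodes
$u<w$, let $V_u^w$ be the lexicographically first optimal path from $V_u$
to $V_w$. Such paths exist: restrict any optimal path on $[u-m,w+m]$. This
defines a stationary coding $V$ of $X$.

Being optimal, $\V^n$ agrees with $V$ at every node in $[m+1,n-m]$. It also
agrees with $V$ between two consecutive such nodes, since otherwise
substituting $V$ there would give a lexicographically earlier Viterbi
alignment. This proves (\ref{cons}).
\end{proof}

In the rest of the paper $v^n$ is any consistent choice and $V$ is as in
(\ref{cons}).

\subsection{Smoothing probabilities}\label{sec:smooth}

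Let $\|\cdot\|$ be the $\ell_1$-norm on $\mathbb R^S$. The next lemma
combines the standard two-filter formula with the averaging argument of
Maker \cite{Maker} and Breiman \cite{Breiman}. It needs neither {\bf A1}
nor {\bf A2}.

\begin{lemma}\label{smooth}
Almost surely, $\sum_{t=1}^n\|\rho_t^n-\rho_t\|=o(n)$.
\end{lemma}

\begin{proof}
Put $\alpha_a(s):=\P(Y_0=s|X_{-a}^0)$ and $\beta_b(s):=\P(Y_0=s|X_1^b)$.
The two blocks of observations are independent given $Y_0$, so
\[
\P(Y_0=s|X_{-a}^b)=
\frac{\alpha_a(s)\beta_b(s)/\pi_s}{\sum_j\alpha_a(j)\beta_b(j)/\pi_j}.
\]
By L\'evy's theorem, $\alpha_a$ and $\beta_b$ converge almost surely to
conditional laws of $Y_0$. Any conditional law of $Y_0$ almost surely
gives positive mass to the realized state, so the denominator has a
positive limit. Hence the ratio converges as $a,b\to\infty$ jointly. By
L\'evy's theorem along $a=b$, its limit is $\rho_0(s)$. Thus
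\[
\Delta_k:=\sup_{a,b\ge k}\big\|\P(Y_0=\cdot\,|X_{-a}^b)-\rho_0\big\|\to0
\quad\text{a.s.},
\]
and $E\Delta_k\to0$ because $\Delta_k\le2$. For $k<t\le n-k$ we have
$\|\rho_t^n-\rho_t\|\le\Delta_k\circ\theta^t$, and the other terms sum to
at most $4k$. Birkhoff's theorem gives
$\limsup_n\frac1n\sum_{t=1}^n\|\rho_t^n-\rho_t\|\le E\Delta_k$ for every
$k$.
\end{proof}

\begin{theorem}\label{lln}
Let $g(i,j,\rho)$ be a real function of two states and a probability
vector on $S$, Lipschitz in $\rho$. Then
\[
\frac1n\sum_{t=1}^ng(Y_t,\V_t^n,\rho_t^n)\to Eg(Y_0,V_0,\rho_0)
\quad\text{a.s. and in }L_1.
\]
\end{theorem}

\begin{proof}
The function $g$ is bounded, so the sum differs from
$\sum_{t=1}^ng(Y_t,V_t,\rho_t)$ by at most a constant times
$D_n+\sum_{t=1}^n\|\rho_t^n-\rho_t\|=o(n)$. Apply Birkhoff's theorem and
bounded convergence.
\end{proof}

\section{Convergence of $R_1$-risk}\label{sec:r1}

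\begin{theorem}\label{main1}
Assume {\bf A1} and {\bf A2}. Then $R_1(Y^n,X^n)$ and $R_1(v,X^n)$ converge
to $R_1:=El(Y_0,V_0)$ almost surely and in $L_1$. In particular,
$ER_1(v,X^n)\to R_1$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{lln} to $g=l(i,j)$ and to $g=\sum_sl(s,j)\rho(s)$. The
two limits are equal because $V_0$ is a function of $X$.
\end{proof}

\section{Convergence of $\R_1$-risk}\label{sec:logr1}

The logarithm is unbounded, so we need to bound $\rho_t^n(\V_t^n)$ from
below. Let $U_t$ be the last node in $(-\infty,t-m]$ and $W_t$ the first
node in $[t+m,\infty)$. Let $L_t$ be the number of points in the window
\[
I_t:=[U_t-m,\,W_t+m].
\]
The process $\{L_t\}$ is a stationary coding of $X$.

\begin{proposition}\label{count}
Almost surely, $\rho_t^n(\V_t^n)\ge|S|^{-L_t}$ for all $1\le t\le n$.
\end{proposition}

\begin{proof}
Write $v=\V^n$. Divide $S^n$ into classes of paths that agree outside
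$I_t$. A class has at most $|S|^{L_t}$ members, so a most probable member
carries at least the fraction $|S|^{-L_t}$ of its posterior mass. It
therefore suffices to find, in each class of positive mass, a most probable
member that is in state $v_t$ at time $t$.

Let $y$ be any most probable member. Both $y$ and $v$ are optimal on
$I_t\cap[1,n]$. If $U_t-m\ge1$, put $a=U_t$; then $y_a=v_a$, because $a$ is
a node and $[a-m,a+m]\subset I_t\cap[1,n]$. Otherwise put $a=1$. Likewise,
if $W_t+m\le n$, put $b=W_t$, so that $y_b=v_b$, and otherwise put $b=n$.
In all cases $t\in[a,b]\subset I_t$.

Exchange the pieces $y_a^b$ and $v_a^b$, turning $y$ into $y'$ and $v$ into
$v'$. This only redistributes the factors in (\ref{post}), so
\[
p(y'|X^n)\,p(v'|X^n)=p(y|X^n)\,p(v|X^n).
\]
Since $p(v'|X^n)\le p(v|X^n)$, we get $p(y'|X^n)\ge p(y|X^n)$. The path $y'$
lies in the class of $y$ and has $y'_t=v_t$, as required.
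\end{proof}

\begin{lemma}\label{mean}
$EL_0<\infty$.
\end{lemma}

\begin{proof}
Choose $d$ and $\kappa>0$ such that all entries of $P^d$ are at least
$\kappa$. Given $(Y,X)$ up to time $t-m-d$, the law of $Y_{t-m}$ is at
least $\kappa\pi$. So $t$ is a node with conditional probability at least
$\eta:=\kappa\P(0\text{ is a node})>0$. Testing $k$ times spaced $2m+d$
apart shows that a given interval of $k(2m+d)$ points is free of nodes
with probability at most $(1-\eta)^k$. Hence $W_0$ and $-U_0$ have finite
means.
\end{proof}

\begin{theorem}\label{main2}
Assume {\bf A1} and {\bf A2}. Then $\R_1:=-E\ln\rho_0(V_0)$ is finite, and
$\R_1(v,X^n)\to\R_1$ almost surely and in $L_1$.
\end{theorem}

\begin{proof}
Put $\xi_t:=L_t\ln|S|$ and $\psi_M(z):=\min\{-\ln z,M\}$ for $M\ge0$. By
Proposition \ref{count},
\begin{equation}\label{trunc}
0\le\R_1(v,X^n)-\frac1n\sum_{t=1}^n\psi_M\big(\rho_t^n(\V_t^n)\big)
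\le\frac1n\sum_{t=1}^n(\xi_t-M)^+.
\end{equation}
The function $\psi_M$ is Lipschitz on $[0,1]$. With
$e_M:=E\psi_M(\rho_0(V_0))$, Theorem \ref{lln} and Birkhoff's theorem give
\[
e_M\le\liminf_n\R_1(v,X^n)\le\limsup_n\R_1(v,X^n)\le e_M+E(\xi_0-M)^+
\quad\text{a.s.}
\]
As $M\to\infty$, $e_M$ increases to $\R_1$, and $E(\xi_0-M)^+\to0$ by Lemma
\ref{mean}. This proves the almost sure convergence. For $M=0$,
(\ref{trunc}) bounds $\R_1(v,X^n)$ by $\frac1n\sum_{t=1}^n\xi_t$, which
converges in $L_1$. So the risks are uniformly integrable, $\R_1$ is
finite, and the convergence holds in $L_1$.
\end{proof}

When $g$ does not depend on $j$, the proof of Theorem \ref{lln} does not
involve the alignment. Taking $g=\min_{s'}\sum_sl(s,s')\rho(s)$ and
$g=-\ln\max_s\rho(s)$, we obtain the convergence of the minimal pointwise
risks, which was proved under {\bf A1} in \cite{Lember} and
\cite[Corollary 4.2]{KL}.

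\begin{corollary}
Without {\bf A1} or {\bf A2}, the averages
\[
\frac1n\sum_{t=1}^n\min_{s'}\sum_sl(s,s')\rho_t^n(s)
\qquad\text{and}\qquad
-\frac1n\sum_{t=1}^n\ln\max_s\rho_t^n(s)
\]
converge to constants almost surely and in $L_1$.
\end{corollary}

\section{Convergence of $\R_\infty$-risk}\label{sec:loglike}

Let $Q_s:=\P(X_0\in\cdot\,|V_0=s)$; states with $\P(V_0=s)=0$ are omitted
from the sum below. Let $H_X:=-\lim_n\frac1nE\ln p(X^n)$ be the entropy
rate of $X$.

\begin{theorem}\label{main3}
Assume {\bf A1} and {\bf A2}, and let $\ln f_s$ be $P_s$-integrable for
every $s$. Then, almost surely and in $L_1$,
\[
-\R_\infty(X^n)\to
\sum_{s\in S}\P(V_0=s)\int\ln f_s\,dQ_s+E\ln p_{V_0V_1}+H_X,
\]
and all terms on the right exist and are finite.
\end{theorem}

\begin{proof}
For $y\in S^n$ put
\[
\Lambda_n(y):=-\ln\frac{\pi_{y_1}f_{y_1}(X_1)}{h(X_1)}
+\sum_{t=2}^nc(X_t;y_{t-1},y_t).
\]
The first term is nonnegative, since $\pi_j=\sum_i\pi_ip_{ij}\le p_j^*$. By
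(\ref{post}), $\V^n$ minimizes $\Lambda_n$, and
\begin{equation}\label{split}
n\R_\infty(X^n)=-\sum_{t=1}^n\ln h(X_t)+\Lambda_n(\V^n)+\ln p(X^n).
\end{equation}
We show that each of the three terms, divided by $n$, converges almost
surely and in $L_1$.

{\it First term.} The ratio $h(X_1)/f_{Y_1}(X_1)$ is at least
$\min_sp_s^*>0$, and its mean is at most $\int h\,d\mu\le|S|$. So its
logarithm is integrable. Hence $c(X_1;Y_0,Y_1)$ is integrable, and by the
hypothesis so is $\ln h(X_1)$. Birkhoff's theorem applies.

{\it Second term.} Let $\gamma:=Ec(X_1;V_0,V_1)\in[0,\infty]$. For both
$Z=V$ and $Z=Y$,
\begin{equation}\label{compare}
0\le\Lambda_n(\V^n)\le\Lambda_n(Z^n)
\le-\ln\pi_*+\sum_{t=1}^nc(X_t;Z_{t-1},Z_t).
\end{equation}
On the other hand, for every $M>0$,
\[
\Lambda_n(\V^n)\ge\sum_{t=2}^n\min\{c(X_t;V_{t-1},V_t),M\}-2MD_n.
\]
Take $Z=V$, apply Birkhoff's theorem to both bounds and let $M\to\infty$.
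This gives $\Lambda_n(\V^n)/n\to\gamma$ almost surely. Taking $Z=Y$ shows
that $\Lambda_n(\V^n)/n$ is uniformly integrable, so $\gamma<\infty$ and the
convergence holds in $L_1$. Since $\gamma<\infty$, we have $p_{V_0V_1}>0$
almost surely, so $\ln p_{V_0V_1}$ is bounded. By (\ref{cost}),
$\ln f_{V_1}(X_1)$ is then integrable, and
\begin{equation}\label{gamma}
E\ln h(X_1)-\gamma=\sum_s\P(V_0=s)\int\ln f_s\,dQ_s+E\ln p_{V_0V_1}.
\end{equation}

{\it Third term.} This is the Shannon--McMillan--Breiman theorem. For
completeness we derive it by subadditivity, a method applied to HMM
likelihoods in \cite{Leroux}. Conditioning on $Y_{n+1}$ gives
$p(x^{n+k})\le p(x^n)p(x_{n+1}^{n+k})/\pi_*$. So $a_n:=\ln(p(X^n)/\pi_*)$
satisfies $a_{n+k}\le a_n+a_k\circ\theta^n$. Also $E|a_n|=O(n)$, by
(\ref{split}), (\ref{compare}) and $0\le\R_\infty(X^n)\le\ln|S|$. For an
ergodic shift, Kingman's theorem \cite{Kingman} says that under these two
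conditions $a_n/n$ converges almost surely and in $L_1$ to the finite
constant $\lim_nEa_n/n$, which here is $-H_X$.

The theorem now follows from (\ref{split}) and (\ref{gamma}).
\end{proof}

\noindent{\bf Remark.} The integrability hypothesis is needed only for the
form of the limit. The posterior does not depend on the reference measure,
and for $\mu=\sum_sP_s$ we have $f_s\le1$ and
$\int f_s|\ln f_s|\,d\mu\le|S|/e$.

\appendix
\section{Proof of Lemma \ref{node}}

We prescribe a block of observations along which one long path $q$ costs
nothing, every deviation from $q$ costs at least $\delta$, and the cost of
joining and leaving $q$ is bounded independently of its length.

{\it The sets.} By {\bf A2} there is $\delta>0$ such that for every $j$ the
set
\[
\X_j:=\{x:p_j^*f_j(x)>e^{\delta}\max_{s\ne j}p_s^*f_s(x)\}
\]
has $P_j(\X_j)>0$. For $x\in\X_j$ and every state $i$,
\begin{equation}\label{gap}
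c(x;i,j)=\ln(p_j^*/p_{ij}),\qquad c(x;i,s)\ge\delta\quad(s\ne j).
\end{equation}
Let $C$ and $r$ be as in {\bf A1}. Then $\mu(G_C)>0$, and for $j\notin C$
the density $f_j$ vanishes $\mu$-almost everywhere on $G_C$. So for large
$K$ there is a set $\X_o\subset G_C$ with $\mu(\X_o)>0$ on which
\begin{equation}\label{clust}
c(x;i,j)\le K\quad(j\in C,\ p_{ij}>0),\qquad
c(x;i,j)=\infty\quad(j\notin C).
\end{equation}
Increase $K$ so that also $\ln(p_j^*/p_{ij})\le K$ whenever $p_{ij}>0$. Fix
an integer $k$ with $k\delta>(2r+|S|)K$, and put $m:=k+|S|+r+1$.

{\it The block.} Take any $q_k\in C$. For $t=k,k-1,\ldots,-k+1$ choose
$q_{t-1}$ with $p_{q_{t-1}q_t}=p^*_{q_t}$. By irreducibility, $q$ can be
continued backwards, through transitions of positive probability, to a
state $q_a\in C$ with $-k-|S|\le a<-k$. Let $B$ be the event that
\[
X_t\in\X_{q_t}\ \text{ for }a<t\le k,\qquad
X_t\in\X_o\ \text{ for }t\in[a-r,a]\cup[k+1,k+r].
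\]
By {\bf A1}, $q$ extends inside $C$ by $r$ steps at each end. With positive
probability $Y$ follows the extended path and each state emits into the
prescribed set. Thus $\P(B)>0$.

{\it The two comparisons.} Suppose that $B$ occurs, and let $y$ be optimal
on $[-m,m]$. Its cost is finite, so $y_{a-r}$ and $y_{k+r}$ lie in $C$ by
(\ref{clust}). By {\bf A1} there is a path that goes from $y_{a-r}$ to
$q_a$ in $r$ steps inside $C$, follows $q$ up to time $k$, and goes to
$y_{k+r}$ in $r$ steps inside $C$, always through transitions of positive
probability. By (\ref{gap}) and (\ref{clust}), its part $q_{-k}^k$ costs
nothing, and each of its at most $2r+|S|$ other steps costs at most $K$.
Hence $y_{a-r}^{k+r}$ costs less than $k\delta$.

By (\ref{gap}), $y$ therefore differs from $q$ at fewer than $k$ times in
$[-k,k]$. So $y_u=q_u$ and $y_w=q_w$ for some $-k\le u<0<w\le k$. The path
$q_u^w$ costs nothing, so the optimal path $y_u^w$ costs nothing either,
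and (\ref{gap}) forces $y_0=q_0$. \qed

\end{document}
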